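# Testing for cointegration in nonparametric regression with non-stationary regressors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model $Y_t=g(V_t)+u_t$, $t=0,\dots,n$, in which $\{V_t\}$ is a $d$-dimensional integrated process and $g$ is unknown. The problem is to test whether $\{u_t\}$ has a unit root, that is, whether the regression is spurious. We partial $g(V_t)$ out of the differenced equation by local least squares and average over time scales. For every $d$, and under serial dependence and endogeneity, the resulting Engle–Granger test is consistent and has the same limiting null distribution and local power as in the linear model. The function $g$ may be the sum of a smooth function of polynomial growth and an arbitrary function with Lipschitz constant $o(\log n)$. For $d\ge7$, we show that the order $\log n$ is sharp for all tests, and we obtain the minimax rate for recovering the error process.

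## 1. Introduction

Nonparametric and semi-parametric regression with non-stationary regressors now has a substantial theory. For estimation, see Karlsen *et al.* [15], Wang and Phillips [26] and Chen *et al.* [3]; for specification testing, see Wang and Phillips [27]; and for a review, see Tjøstheim [24]. These estimation and specification results take it for granted that the regression error has no stochastic trend. When it has one, kernel regression is spurious, as Phillips [20] has shown.

In the linear model this premise is checked by the residual-based test of Engle and Granger [9]. Its null distribution was derived by Phillips and Ouliaris [21] and its local power by Pesavento [19]. The search for a nonparametric counterpart goes back to Granger and Hallman [11], who applied unit root tests to residuals from estimated transformations, without a limit theory. The rank tests of Breitung [1] are designed for monotone relations. Choi and Saikkonen [4], Wagner and Hong [25] and Hanck and Massing [12] test for nonlinear cointegration in parametric families, and the recent test of Duffy and Jiao [6] also requires the form of the nonlinearity to be known.

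Consider the model
$$Y_t=g(V_t)+u_t,\qquad V_t=V_{t-1}+v_t\in\mathbf R^d,\qquad V_0=0,\tag{1.1}$$
with $g$ unknown. We distinguish two cases. In case (a),
$$u_t=(1-c/n)u_{t-1}+e_t,\qquad u_0=0,\tag{1.2}$$
where $c=0$ is the null hypothesis of no cointegration and $c>0$ is a local alternative. In case (b), $\{u_t\}$ has no stochastic trend; for example, it is stationary. As far as we know, no available test has been shown to be valid, consistent and powerful against (1.2) over a general nonparametric class of functions $g$, even when $d=1$. When $d\ge3$ there is a further obstacle. The regressor is transient, so $g$ cannot be estimated consistently at any point.

Our starting point is the main insight of Chen *et al.* [3], who adapted the method of Robinson [23] to null recurrent regressors. They remove $g(V_t)$ by local least squares and trim the observations where the fit is unreliable. Inference on the remaining parameter then keeps its parametric rate, although $g$ is estimated slowly. We apply this idea to the root in (1.2). Our fits are local in time and use increments, as do the block regressions of Mykland and Zhang [18], so recurrence is not needed. To control the accumulated fitting error, we average over many block lengths. This step is motivated by the principle, due to Dorronsoro [5], that a Lipschitz function is close to a polynomial at most scales.

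We obtain three results. First, if the rough part of $g$ has Lipschitz constant $L_n$, the path of $n^{-1/2}u_t$ can be recovered, up to a linear function of the regressors, with error $O_P(L_n/\log n)$ in every dimension. Second, when $L_n=o(\log n)$, the Engle–Granger test applied to the recovered path has the critical values and the local power of the linear model. Third, for $d\ge7$ the rate is minimax, and when $L_n/\log n\to\infty$ no test has non-trivial local power uniformly in $g$. Neither additivity nor monotonicity is assumed.

Section 2 describes the method and the assumptions. Section 3 states the main results and some extensions, and Section 4 gives examples. The theorems are proved in Section 5, and the supporting lemmas in Appendices A and B.

## 2. Estimation method and assumptions

### 2.1. Notation

For $0\le r\le1$, let
$$B_n(r)=n^{-1/2}V_{\lfloor nr\rfloor},\qquad U_n(r)=n^{-1/2}u_{\lfloor nr\rfloor},\qquad y_n(r)=n^{-1/2}Y_{\lfloor nr\rfloor}.$$
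We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\mathbf 1$ for a vector of ones. For $x\in\mathbf R^d$, put $m(x)=\min_i|x_i|$.

The method uses a degree $q$ and an integer $J=J_n$. Let $M=2^J$. For a sequence $z=(z_0,\dots,z_M)$, define
$$\|z\|_M=\max_l|z_l|+\Big\{\sum_{l=1}^M|z_l-z_{l-1}|^2\Big\}^{1/2}.$$
Inside this norm, a function on $[0,1]$ stands for its values at the points $l/M$.

### 2.2. Estimation method

Let $x:[0,1]\to\mathbf R^d$ and $y:[0,1]\to\mathbf R$ be two paths. Divide an interval $I\subset[0,1]$ into $M$ equal parts, and let $\Delta_Iy\in\mathbf R^M$ be the vector of increments of $y$ over these parts. Let $\Pi_I^x$ be the orthogonal projection of $\mathbf R^M$ onto
$$\{\Delta_I(\phi\circ x):\ \phi\text{ is a polynomial on }\mathbf R^d\text{ of degree at most }q\}.$$
The sum of the least-squares residuals on $I$ is
$$R_I^x(y)=(\mathbf 1-\Pi_I^x\mathbf 1)^\tau\Delta_Iy.\tag{2.1}$$
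It is linear in $y$, and it vanishes when $y$ is a polynomial in $x$ of degree at most $q$. It does not change when an invertible affine map is applied to $x$. Moreover,
$$|R_I^x(y)|\le M^{1/2}|\Delta_Iy|\le2M\sup_I|y|.\tag{2.2}$$

We call $[(l-1)/M,l/M]$ the $l$th *cell*, $1\le l\le M$. For $J\le j<2J$, let $\mathcal I_{lj}$ be its partition into $2^j$ equal *blocks*. Define
$$D_l^x(y)=\frac1J\sum_{j=J}^{2J-1}\sum_{I\in\mathcal I_{lj}}R_I^x(y),\qquad F_l^x=1\Big\{m\Big(x\Big(\frac{l-1}M\Big)\Big)>M^{-1/4}\Big\}.$$
The indicator trims the cells that start near a coordinate hyperplane, where $g$ is allowed to be singular. Let $T^x(y)$ be the sequence with terms $T_l^x(y)=\sum_{k=1}^lF_k^xD_k^x(y)$, $0\le l\le M$. Our estimator of the error path is
$$\widehat Z=T^{B_n}(y_n).\tag{2.3}$$

Let $\widehat Q_0,\dots,\widehat Q_M$ be the residuals from the least-squares regression of $\widehat Z_l$ on a constant and $B_n(l/M)$. For a positive number $b_n$, put $\widehat S=\sum_{l=1}^M(\widehat Q_l-\widehat Q_{l-1})^2+b_n^2$ and
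$$EG_n=\frac{\widehat Q_M^2-\widehat Q_0^2-\widehat S}{2\big(\widehat S\,M^{-1}\sum_{l=0}^{M-1}\widehat Q_l^2\big)^{1/2}},\tag{2.4}$$
with $EG_n=-\infty$ if the denominator is zero. For $b_n=0$ this would be the Dickey–Fuller $t$-ratio of $\widehat Q$, with the variance estimated under the null. We reject for small values of $EG_n$.

### 2.3. Assumptions

**A1.** There is a constant $0<\delta<1/2$ such that, on suitable probability spaces,
$$\sup_r|B_n(r)-B(r)|=O_P(n^{-\delta}),$$
where $B$ is a $d$-dimensional Brownian motion with a fixed positive definite covariance matrix $\Omega$.

**A2.** One of the following holds.

(a) The errors satisfy (1.2) with a fixed $c\ge0$, and
$$\sup_r\Big|n^{-1/2}\sum_{t=1}^{\lfloor nr\rfloor}e_t-\gamma^\tau B(r)-\omega W(r)\Big|=O_P(n^{-\delta}),$$
where $\gamma\in\mathbf R^d$, $\omega>0$ and $W$ is a standard Brownian motion independent of $B$.

(b) $\max_{t\le n}|u_t|=O_P(n^{1/2-\delta})$.

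**A3.** The function $g$, which may depend on $n$, has the form $g_1+g_2$, where:

(i) $|g_1(x)-g_1(x')|\le L_n(1+|x-x'|)$ for all $x,x'$, with $L_n\ge1$;

(ii) for fixed constants $a_0,a_1,p\ge0$, the function $g_2$ is $q+1$ times continuously differentiable on $\{m(x)>a_0\}$, and its partial derivatives of order $q+1$ are bounded there in absolute value by $a_1|x|^pm(x)^{-q-1}$.

**A4.** $J=\lfloor\kappa\log_2n\rfloor$ with $0<\kappa<\delta/4$, and $b_n\to0$. The degree $q\ge2$ is fixed. If $a_1>0$, then $q\ge5+p/\kappa$.

**Remark 2.1.** A1 and A2(a) allow serial dependence and long-run correlation between $v_t$ and $e_t$. Suppose that $(v_t^\tau,e_t)$ is stationary and centred, with a positive definite long-run covariance matrix. The conditions hold for some $\delta>0$ if it has $2+\eta$ moments, $0<\eta\le1$, and its $\alpha$-mixing coefficients are $O(k^{-a})$ with $a>1+2/\eta$ (Kuelbs and Philipp [16]). They hold with $\delta=1/4$ for a linear process with 1-summable coefficients and i.i.d. innovations having four moments (Phillips and Solo [22], Einmahl [7]). A2(b) holds if $\sup_tE|u_t|^r<\infty$ and $\delta\le1/2-1/r$, whatever the dependence between $\{u_t\}$ and $\{V_t\}$.

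**Remark 2.2.** A3(i) does not require continuity. When $L_n$ is bounded, it says that $g_1(V_t)$ moves in steps of the same order as those of $V_t$. A3(ii) adds components of faster growth. Since $g$ may vary with $n$, Theorems 3.1 and 3.2 hold uniformly over the functions that satisfy A3.

## 3. The main results and their extensions

### 3.1. Asymptotic theory

Under A2(a), define $U$ and $Z$ by
$$U(r)=\gamma^\tau B(r)+Z(r),\qquad Z(r)=\omega W(r)-c\int_0^rU(s)\,ds.$$
Under A2(b), put $\gamma=0$ and $U=Z=0$.

**Theorem 3.1.** *Let A1–A4 hold. Then, for every $d\ge1$,*
$$\|\widehat Z-Z\|_M=O_P(L_n/\log n).$$

**Remark 3.1.** The loss of the term $\gamma^\tau B$ is unavoidable. When $c=0$, moving $\gamma^\tau V_t$ from $u_t$ to $g(V_t)$ changes neither the data nor the validity of the assumptions.

Under A2(a), let $(\alpha,\beta)$ minimize $\int_0^1(Z-\alpha-\beta^\tau B)^2dr$, and put
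$$Q=Z-\alpha-\beta^\tau B,\qquad S=\omega^2+\beta^\tau\Omega\beta.$$

**Theorem 3.2.** *Let A1–A4 hold with $L_n=o(\log n)$.*

(i) *Under A2(a),*
$$EG_n\xrightarrow{d}\frac{Q(1)^2-Q(0)^2-S}{2\big(S\int_0^1Q^2dr\big)^{1/2}}.\tag{3.1}$$
*When $c=0$, the limiting distribution depends only on $d$.*

(ii) *Under A2(b), if $L_n/\log n=o(b_n)$, then $EG_n\to-\infty$ in probability.*

**Remark 3.2.** The process $Q$ is also the residual from regressing $U$ on $(1,B^\tau)$, and $S$ is its quadratic variation. Hence (3.1) is the limit of the augmented Engle–Granger statistic in a correctly specified *linear* regression with an intercept; see [21] for $c=0$ and [19] for $c>0$. The existing tables therefore apply, and ignorance of $g$ costs no local power. For bounded $L_n$, one may take $b_n=(\log n)^{-1/2}$.

The lower bounds are stated for the *Gaussian model*, in which (1.2) holds and the vectors $(v_t^\tau,e_t)$ are i.i.d. $N(0,I_{d+1})$. Let $\mathrm{Lip}(L)$ be the class of functions with Lipschitz constant at most $L$.

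**Theorem 3.3.** *Consider the Gaussian model with $d\ge7$.*

(i) *Let $c=0$ and $1\le L_n\le\log n$. There is a constant $a>0$ such that, for large $n$, every estimator $\widetilde u$ based on $\{(Y_t,V_t):t\le n\}$ satisfies*
$$\sup_{g\in\mathrm{Lip}(L_n)}P_g\big(n^{-1/2}|\widetilde u-u_n|\ge aL_n/\log n\big)\ge1/3.$$

(ii) *Let $L_n/\log n\to\infty$. For every $c>0$ and every sequence of tests,*
$$\limsup_{n\to\infty}\Big\{\inf_{g\in\mathrm{Lip}(L_n)}P_{c,g}(\text{reject})-\sup_{g\in\mathrm{Lip}(L_n)}P_{0,g}(\text{reject})\Big\}\le0.$$

**Remark 3.3.** In the Gaussian model $\gamma=0$, so $\widehat Z_M$ attains the rate in (i). Theorems 3.2 and 3.3(ii) locate a transition at $L_n\asymp\log n$, from the local power of the linear model to none. We make no claim of sharpness for $d\le6$.

### 3.2. Some extensions

Theorem 3.1 is not tied to the statistic (2.4). For $\bar c>0$, let
$$P_n=\frac{\bar c^2M^{-1}\sum_{l=1}^M\widehat Z_l^2+\bar c\,\widehat Z_M^2}{\sum_{l=1}^M(\widehat Z_l-\widehat Z_{l-1})^2}.$$
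Under the conditions of Theorem 3.2(i), Theorem 3.1 gives
$$P_n\xrightarrow{d}\omega^{-2}\Big\{\bar c^2\int_0^1Z^2dr+\bar cZ(1)^2\Big\},$$
which is pivotal when $c=0$. In the Gaussian model with $g$ *known*, the most powerful test against $c=\bar c$ rejects for small values of
$$\sum_{t=1}^n\big[\{u_t-(1-\bar c/n)u_{t-1}\}^2-(u_t-u_{t-1})^2\big]\xrightarrow{d}\bar c^2\int_0^1U^2dr+\bar cU(1)^2-\bar c.$$
In that model $Z=U$ and $\omega=1$. The test based on $P_n$ thus attains, at $c=\bar c$, the power envelope of Elliott *et al.* [8] for an observed error process.

The alternative may also involve a transformation of $Y_t$, as in [11]. Suppose that $Y_t=\Lambda(g_0(V_t)+z_t)$, where $\Lambda$ and $g_0$ are unknown Lipschitz functions and $\{z_t\}$ satisfies A2(b). Then (1.1) holds with $g=\Lambda\circ g_0$ and $|u_t|\le C|z_t|$, so Theorem 3.2(ii) applies.

## 4. Examples

**Example 4.1.** Any Lipschitz function plus any bounded measurable function satisfies A3(i). For these functions, $q=2$ suffices in every dimension.

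**Example 4.2.** A3(ii) holds with $a_1=0$ for polynomials of degree at most $q$, with no restriction on the coefficients. The same is true of threshold terms such as $x_1 1\{x_2>r\}$ with $r$ fixed.

**Example 4.3.** A3(ii) holds with $a_1>0$ for $|x|^p$, for products $\prod_i|x_i|^{p_i}$ with $p_i\ge0$, and for smooth transition terms such as $x_1/(1+e^{-x_2})$. Sums of functions from the three examples are allowed, and the test does not need to know which terms are present.

The results are asymptotic. The tuning in A4 is chosen to keep the proofs short, and it uses fewer than $M^4$ of the observations. We have not studied finite-sample performance.

## 5. Proofs of the theorems

Below, $C$ denotes a constant that does not depend on $n$ or $g$, and $n$ is taken large. We use three lemmas, which are proved in the appendices.

**Lemma 5.1.** *For any sequence $f=f_n\in\mathrm{Lip}(1)$, we have $\|T^B(f\circ B)\|_M=O_P(1/J)$.*

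**Lemma 5.2.** $\|T^B(Z)-Z\|_M=O_P(M^{-1/8})$.

**Lemma 5.3.** *Consider the Gaussian model with $d\ge7$, and let $V=(V_0,\dots,V_n)$. There are random functions $f=f_n\in\mathrm{Lip}(1)$, independent of $V$, and variables $\Theta_n=\Theta_n(V)=O_P(1)$ with the following property. Let $\psi_0=0$ and $\max_{t\le n}|\psi_t-\psi_{t-1}|\le\ell$. Given $V$, the total variation distance between the laws of $(f(V_t))_{t\le n}$ and $(f(V_t)+\psi_t)_{t\le n}$ is at most $(\Theta_n\ell^2n\log^2n)^{1/3}$.*

**Proof of Theorem 3.1.** We have $\sup_r|U_n-U|=O_P(n^{-\delta})$. This is immediate under A2(b). Under A2(a), it follows from $u_t=\sum_{s\le t}e_s-(c/n)\sum_{s<t}u_s$ and Gronwall's inequality.

The function $\bar g(x)=\inf_{x'}\{g_1(x')+L_n|x-x'|\}$ belongs to $\mathrm{Lip}(L_n)$ and satisfies $|\bar g-g_1|\le L_n$. Put
$$f(x)=n^{-1/2}\{\bar g(n^{1/2}x)-\bar g(0)\},\qquad y=f\circ B+Z,$$
$$y_{n,1}=n^{-1/2}\{g_1(n^{1/2}B_n)-\bar g(0)\}+U_n-\gamma^\tau B_n,\qquad y_{n,2}=n^{-1/2}g_2(n^{1/2}B_n).$$
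Then $f\in\mathrm{Lip}(L_n)$ and $\sup|y_{n,1}-y|=O_P(L_nn^{-\delta})$. Since $y_n-y_{n,1}-y_{n,2}$ is affine in $B_n$,
$$\widehat Z-Z=T^B(f\circ B)+\{T^B(Z)-Z\}+\{T^{B_n}(y_{n,1})-T^B(y)\}+T^{B_n}(y_{n,2}).$$
By Lemmas 5.1 and 5.2, it remains to prove
$$\|T^{B_n}(y_{n,1})-T^B(y)\|_M=o_P(L_n/\log n),\tag{5.1}$$
$$\|T^{B_n}(y_{n,2})\|_M=o_P(1/\log n).\tag{5.2}$$

There are fewer than $M^3$ blocks in all. Each has the form $I=[a,a+1/K]$ with $M^2\le K\le M^3$. Let $X_I$ be the design matrix of Appendix A, formed from the standard Brownian motion $K^{1/2}\Omega^{-1/2}\{B(a+\cdot/K)-B(a)\}$. Let $\widetilde X_I$ be formed in the same way from $B_n$. The projections onto their column spaces are $\Pi_I^B$ and $\Pi_I^{B_n}$.

Fix $\varepsilon>0$ with $3\varepsilon<\delta-4\kappa$. With probability tending to one, all of the following hold.

1. $\sup|B_n-B|\le n^{\varepsilon-\delta}\le M^{-4}$ and $\sup|y_{n,1}-y|\le L_nn^{\varepsilon-\delta}$.
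2. $|B(r)-B(s)|+|Z(r)-Z(s)|\le h^{1/2}\log n$ whenever $|r-s|\le h$ and $M^{-4}\le h\le1$.
3. $\|(X_I^\tau X_I)^{-1}\|\le n^\varepsilon$ for every block $I$.
4. $F_l^{B_n}=F_l^B$ for every $l$.

Statement 2 follows from Lévy's modulus of continuity. Statement 3 follows from Lemma A.1, Markov's inequality and a union bound. For statement 4, both indicators vanish when $l=1$. When $l\ge2$, each coordinate of $B((l-1)/M)$ has a density bounded by $CM^{1/2}$. The probability that the absolute value of some such coordinate is within $n^{\varepsilon-\delta}$ of $M^{-1/4}$ is therefore $O(M^{3/2}n^{\varepsilon-\delta})=o(1)$. We now work on the event that 1–4 hold.

The two rescaled paths on $I$ are bounded by $C\log n$ and differ by at most $CK^{1/2}n^{\varepsilon-\delta}$. Writing $X_I^+=(X_I^\tau X_I)^{-1}X_I^\tau$, we obtain
$$\|X_I-\widetilde X_I\|\,\|X_I^+\|\le(MK)^{1/2}n^{2\varepsilon-\delta}<1.$$
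Thus the two projections have the same rank, and
$$\|\Pi_I^B-\Pi_I^{B_n}\|=\|(\mathrm{Id}-\Pi_I^{B_n})\Pi_I^B\|=\|(\mathrm{Id}-\Pi_I^{B_n})(X_I-\widetilde X_I)X_I^+\|\le(MK)^{1/2}n^{2\varepsilon-\delta}.$$
Also $|\Delta_Iy|\le L_nK^{-1/2}\log n$. Hence, by (2.1) and (2.2),
$$|R_I^{B_n}(y_{n,1})-R_I^B(y)|\le2ML_nn^{\varepsilon-\delta}+ML_nn^{2\varepsilon-\delta}\log n.$$
Summing over the blocks bounds the left side of (5.1) by $CL_nn^{4\kappa+3\varepsilon-\delta}$. This proves (5.1).

Next consider a cell with $F_l^{B_n}=1$. The path $B_n$ is bounded by $2\log n$. It oscillates by at most $2M^{-1/2}\log n$ on the cell and by at most $2M^{-1}\log n$ on each block. The convex hull of the values of $n^{1/2}B_n$ on the cell therefore lies in the set $\{m(x)\ge n^{1/2}M^{-1/4}/2\}$, where A3(ii) applies. On each block, subtract the Taylor polynomial of $g_2$ of degree $q$ at the initial point. This leaves $R_I^{B_n}$ unchanged. Applying (2.2) to the remainder and summing over the blocks gives
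$$\|T^{B_n}(y_{n,2})\|_M\le Ca_1n^{(p-1)/2}M^{4-3(q+1)/4}(\log n)^{p+q+1}.$$
By A4, the right side is either zero or $O(n^{-1/2})$. This proves (5.2). ∎

**Proof of Theorem 3.2.** (i) By Theorem 3.1 and A1, $\|\widehat Z-Z\|_M$ and $\|B_n-B\|_M$ are $o_P(1)$. Also $\|B\|_M=O_P(1)$. The Gram matrix of $(1,B^\tau)$ in $L^2[0,1]$ is almost surely positive definite. Hence the regression coefficients equal $(\alpha,\beta)+o_P(1)$, and $\|\widehat Q-Q\|_M=o_P(1)$.

The realized covariance matrix of $(Z,B^\tau)$ on the grid $\{l/M\}$ tends in probability to $\mathrm{diag}(\omega^2,\Omega)$. Thus $\widehat S=S+o_P(1)$. Since $Q$ has quadratic variation $S>0$, we have $\int Q^2>0$, and (3.1) follows. When $c=0$, the limit is unchanged if $(Z,B)$ is replaced by $(W,\Omega^{-1/2}B)$, so its law depends only on $d$.

(ii) Now $Z=0$. By Theorem 3.1, the regression coefficients and $\max_l|\widehat Q_l|$ are $O_P(L_n/\log n)=o_P(b_n)$. Since $\widehat S\ge b_n^2$, the numerator of (2.4) is at most $-\widehat S/2$ with probability tending to one. On that event $EG_n\le-b_n/(4\max_l|\widehat Q_l|)$, which tends to $-\infty$ in probability. ∎

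**Proof of Theorem 3.3.** Give $g$ the prior distribution of $L_nf$, where $f$ is as in Lemma 5.3 and is independent of $(V,\{e_t\})$. Let $w_t=\sum_{s\le t}e_s$.

(i) Take $\psi_t=2at/(n^{1/2}\log n)$ and compare
$$\big(V,\ L_nf(V_t),\ w_t\big)_{t\le n}\qquad\text{with}\qquad\big(V,\ L_nf(V_t)+L_n\psi_t,\ w_t-L_n\psi_t\big)_{t\le n}.$$
The change in the last component shifts $(e_1,\dots,e_n)$ by a vector of length at most $2a$. By Lemma 5.3, the total variation distance between the two laws is at most $E\min\{1,(4a^2\Theta_n)^{1/3}\}+2a$. This is below $1/3$ for small $a$ and large $n$.

The two triples produce the same data. Therefore the events
$$\{|\widetilde u-w_n|<L_n\psi_n/2\}\qquad\text{and}\qquad\{|\widetilde u-w_n+L_n\psi_n|<L_n\psi_n/2\}$$
have probabilities that differ by at most $1/3$. They are disjoint, so the first has probability at most $2/3$. The supremum over $g$ is at least the prior average, and (i) follows.

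(ii) Under the alternative, $u_t=w_t+L_n\psi_t$ with $\psi_t=-c(nL_n)^{-1}\sum_{s<t}u_s$. This sequence is a function of $\{e_t\}$ alone, and its increments are bounded by
$$\ell=c(nL_n)^{-1}\max_t|u_t|=O_P(n^{-1/2}L_n^{-1}).$$
Condition on $(V,\{e_t\})$. By Lemma 5.3, the laws of $(L_nf(V_t)+w_t)_{t\le n}$ and $(L_nf(V_t)+u_t)_{t\le n}$ are at total variation distance $O_P\{(\log n/L_n)^{2/3}\}$. By bounded convergence, the distance between the prior mixtures of the data under the null and the alternative tends to zero. This implies (ii). ∎

## Appendix A. Proofs of Lemmas 5.1 and 5.2

In Lemmas A.1 and A.2, $B$ is a standard Brownian motion and $\|\cdot\|_{L^r}$ is the norm in $L^r(P)$. Write $B^*=\sup_{r\le1}|B(r)|$ and $\Delta=\Delta_{[0,1]}$, and let $\Delta_i$ denote the $i$th increment. Both $B^*$ and $\Sigma=(\sum_i|\Delta_iB|^2)^{1/2}$ have moments of every order bounded in $M$.

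Let $\pi(x)\in\mathbf R^\nu$ list the monomials of degrees $1,\dots,q$ in order of degree. The design matrix $X$ has rows $\Delta_i(\pi\circ B)^\tau$, $1\le i\le M$. Put $\Gamma=X^\tau X$ and $\Pi=\Pi^B_{[0,1]}$. Since $X^\tau\mathbf 1=\pi(B(1))$, whenever $\Gamma$ is invertible we have
$$\Pi\mathbf 1=X\Gamma^{-1}\pi(B(1)).\tag{A.1}$$

**Lemma A.1.** *For each $r\ge1$, the $r$th moments of $\operatorname{tr}\Gamma$, $\|\Gamma^{-1}\|$ and $|\Pi\mathbf 1|$ are bounded for all large $M$.*

**Proof.** The first claim follows from $\operatorname{tr}\Gamma\le C(1+B^*)^{2q}\Sigma^2$.

Fix an integer $k$. Take $k$ consecutive groups of $\lfloor M/k\rfloor$ rows of $X$, with Gram matrices $\Gamma_1,\dots,\Gamma_k$. We have $\pi(x+x')-\pi(x)=A(x)\pi(x')$, where $A(x)$ is triangular with unit diagonal. Hence $\det\Gamma_i$ depends only on the increments of $B$ in group $i$, and these determinants are i.i.d.

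As $M\to\infty$, $\Gamma_1$ tends in probability to $\int_0^{1/k}\nabla\pi(B)\nabla\pi(B)^\tau dr$, where $\nabla\pi$ is the Jacobian. This matrix is singular only if the gradient of a non-constant polynomial of degree at most $q$ vanishes along the path. Choose finitely many small balls, centred on a grid, such that a polynomial of degree at most $q$ with a zero in each ball is identically zero. The path meets all of them with positive probability. By Fatou's lemma, $\liminf_ME\det\Gamma_1>0$.

The inequality of Carbery and Wright [2] states that a non-zero polynomial $\Phi$ of degree at most $h$ in any number of independent normal variables satisfies
$$P(|\Phi|\le xE|\Phi|)\le Chx^{1/h},$$
with $C$ absolute. Apply it to $\det\Gamma_1$, with $h=2q\nu$. Since $\det\Gamma\ge\max_i\det\Gamma_i$, for large $M$ and all $x>0$ we get
$$P(\det\Gamma\le x)\le C_kx^{k/(2q\nu)}.$$
Here $k$ is arbitrary, and $\|\Gamma^{-1}\|\le(\operatorname{tr}\Gamma)^{\nu-1}/\det\Gamma$. The remaining claims follow from Hölder's inequality and (A.1). ∎

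For $\xi\in\mathbf R^d$, let $\mathrm e_\xi(x)=\exp(\mathrm i\xi^\tau x)$. Extend (2.1) to complex paths by linearity, and define
$$G_j(\xi)=\sum_{k=1}^{2^j}R^B_{[(k-1)2^{-j},\,k2^{-j}]}(\mathrm e_\xi\circ B),\qquad G(\xi)=\sum_{j=J}^{2J-1}G_j(\xi).$$
The point of the next lemma is that its bounds do not grow with the number of scales.

**Lemma A.2.** *Uniformly in $\xi$, we have $\|G(\xi)\|_{L^2}\le C|\xi|$ and $|EG(\xi)|\le CM^{-1/2}|\xi|$.*

**Proof.** We may assume $\xi\ne0$. Let $\rho(\xi)=R^B_{[0,1]}(\mathrm e_\xi\circ B)$. We first show that
$$\|\rho(\xi)\|_{L^2}\le C\min(|\xi|^3,|\xi|^{1/2}).\tag{A.2}$$

Subtracting the quadratic Taylor polynomial of $\mathrm e_\xi$ at zero does not change $\rho(\xi)$. The remainder has gradient bounded by $|\xi|^3|x|^2/2$. Hence
$$|\rho(\xi)|\le|\xi|^3(B^*)^2(B^*+|\Pi\mathbf 1|\Sigma),$$
and Lemma A.1 gives the first bound in (A.2).

For the second bound it is enough to take $|\xi|\ge1$. By (A.1),
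$$\rho(\xi)=\mathrm e_\xi(B(1))-1-\pi(B(1))^\tau\Gamma^{-1}H,\qquad H=X^\tau\Delta(\mathrm e_\xi\circ B).\tag{A.3}$$
A component of $H$ has the form $\sum_i\Delta_i(\phi\circ B)\Delta_i(\mathrm e_\xi\circ B)$, with $\phi$ a monomial. Centre each term by its conditional mean given the past. The resulting martingale has second moment at most $4E\operatorname{tr}\Gamma\le C$.

The conditional mean of term $i$ is $(\widetilde\phi\,\mathrm e_\xi)(B((i-1)/M))$, where
$$\widetilde\phi(x)=E\big[\{\phi(x+B(1/M))-\phi(x)\}\{\mathrm e_\xi(B(1/M))-1\}\big].$$
By the Cauchy–Schwarz inequality, the coefficients of the polynomial $\widetilde\phi$ are bounded by $CM^{-1/2}\min(1,|\xi|M^{-1/2})$. For a monomial $\phi_0$ of degree at most $q$ and $0\le s\le1$,
$$\big|E[\phi_0(x+B(s))\mathrm e_\xi(B(s))]\big|=e^{-s|\xi|^2/2}\big|E\phi_0(x+\mathrm is\xi+B(s))\big|\le C(1+|x|)^qe^{-s|\xi|^2/4}.$$
The Markov property now gives
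$$E\Big|\sum_{i=0}^{M-1}(\phi_0\mathrm e_\xi)(B(i/M))\Big|^2\le CM\sum_{h\ge0}e^{-h|\xi|^2/(4M)}\le CM\max(1,M|\xi|^{-2}).$$
So the sum of the conditional means is also bounded in $L^2$, and $\|H\|_{L^2}\le C$.

On the other hand, $|H|\le(\operatorname{tr}\Gamma)^{1/2}|\xi|\Sigma$, so $\|H\|_{L^6}\le C|\xi|$. Interpolation gives $\|H\|_{L^3}\le C|\xi|^{1/2}$. By Lemma A.1, $\Gamma^{-1}\pi(B(1))$ is bounded in $L^6$. Hölder's inequality in (A.3) completes the proof of (A.2).

Now fix $j$ and put $\lambda_j=2^{-j/2}|\xi|$. By affine invariance and Brownian scaling,
$$G_j(\xi)=\sum_{k=1}^{2^j}\mathrm e_\xi\big(B((k-1)2^{-j})\big)\rho_k,$$
where $\rho_k$ depends only on the increments in block $k$ and is distributed as $\rho(2^{-j/2}\xi)$. For $k<k'$, the increment of $B$ between the two blocks is independent of the increments within them. The expected product of term $k'$ and the conjugate of term $k$ therefore has modulus at most $\|\rho_1\|_{L^2}^2e^{-(k'-k-1)\lambda_j^2/2}$. By (A.2) and $2^j=|\xi|^2\lambda_j^{-2}$,
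$$\|G_j(\xi)\|_{L^2}^2\le C2^j\max(1,\lambda_j^{-2})\min(\lambda_j^6,\lambda_j)=C|\xi|^2\min(\lambda_j^2,\lambda_j^{-1}).$$
The $\lambda_j$ form a geometric sequence, so $\sum_j\min(\lambda_j,\lambda_j^{-1/2})\le C$. This proves the first claim. Finally,
$$|EG_j(\xi)|\le|E\rho_1|\sum_{k\ge0}e^{-k\lambda_j^2/2}\le C\lambda_j,$$
and summing over $j\ge J$ proves the second. ∎

**Proof of Lemma 5.1.** Let $\mathcal F_l=\sigma(B(r):r\le l/M)$. Of the trimming indicators we use only that $F_1^B=0$ and that $F_l^B$ is $\mathcal F_{l-1}$-measurable. By affine invariance we may therefore take $B$ standard, at the cost of a fixed factor in the Lipschitz constant. We may also take $f(0)=0$.

First let $\bar f$ be a compactly supported Lipschitz function, and put $A(x)=JD_1^B(\bar f(x+B))$. This is a finite linear combination of translates of $\bar f$, with bounded random weights that do not depend on $x$. Its Fourier transform is that of $\bar f$ multiplied by $JD_1^B(\mathrm e_\xi\circ B)$, which is distributed as $G(M^{-1/2}\xi)$. Plancherel's theorem and Lemma A.2 give
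$$\int EA(x)^2dx\le\frac CM\int|\nabla\bar f|^2,\qquad\int\{EA(x)\}^2dx\le\frac C{M^2}\int|\nabla\bar f|^2.$$
For $l\ge2$, let $s_l=(l-1)/M$. The density of $B(s_l)$ is at most $s_l^{-d/2}$. By the Markov property and translation invariance, $A_l=JD_l^B(\bar f\circ B)$ satisfies
$$EA_l^2\le\frac{Cs_l^{-d/2}}M\int|\nabla\bar f|^2,\qquad E\big[\{E(A_l\mid\mathcal F_{l-1})\}^2\big]\le\frac{Cs_l^{-d/2}}{M^2}\int|\nabla\bar f|^2.\tag{A.4}$$

We now localize. Let $a=(d-1)/(2d)$, which is less than $1/2$. The event $\mathcal E_K=\{|B(r)|\le Kr^a\text{ for }0<r\le1\}$ has probability tending to one as $K\to\infty$. Define
$$f_l(x)=f(x)\min\big\{1,\big(2-|x|/(2Ks_l^a)\big)_+\big\}.$$
On $\mathcal E_K$, we have $f_l\circ B=f\circ B$ throughout cell $l$. Also $f_l\in\mathrm{Lip}(3)$ and $\int|\nabla f_l|^2\le CK^ds_l^{(d-1)/2}$. By (A.4), the variables $d_l=JF_l^BD_l^B(f_l\circ B)$ satisfy
$$\sum_{l=2}^MEd_l^2\le\frac{CK^d}M\sum_{l=2}^Ms_l^{-1/2}\le CK^d,$$
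$$\sum_{l=2}^ME|E(d_l\mid\mathcal F_{l-1})|\le\frac{CK^{d/2}}M\sum_{l=2}^Ms_l^{-1/4}\le CK^{d/2}.$$
Doob's inequality, applied to the centred partial sums, now gives
$$E\big[J\|T^B(f\circ B)\|_M1_{\mathcal E_K}\big]\le CK^{d/2}.$$
The lemma follows. ∎

**Proof of Lemma 5.2.** Only case (a) needs proof. The $l$th increment of $Z-T^B(Z)$ is
$$(1-F_l^B)\Big\{Z\Big(\frac lM\Big)-Z\Big(\frac{l-1}M\Big)\Big\}+\frac1J\sum_{j=J}^{2J-1}F_l^B\sum_{I\in\mathcal I_{lj}}(\Pi_I^B\mathbf 1)^\tau\Delta_IZ.\tag{A.5}$$
Split $Z$ into $\omega W$ and a drift, whose derivative is bounded by $c\sup|U|=O_P(1)$.

The expected fraction of trimmed cells is at most
$$M^{-1}+CM^{-5/4}\sum_{l\ge2}s_l^{-1/2}\le CM^{-1/4}.$$
Given $B$, the increments of $W$ are independent and centred. By Doob's inequality, the first term in (A.5) contributes $O_P(M^{-1/8})$ to the norm through $W$. It contributes $O_P(M^{-1/4})$ through the drift.

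In the second term, fix $j$ and write $|I|$ for the length of a block. Given $B$, the variables $(\Pi_I^B\mathbf 1)^\tau\Delta_IW$ are independent and centred, with variances $|\Pi_I^B\mathbf 1|^2|I|/M$. By Lemma A.1 and Doob's inequality, their contribution has expected norm at most $CM^{-1/2}$. The drift contributes at most
$$2c\sup|U|\,M^{-1/2}\sum_I|\Pi_I^B\mathbf 1|\,|I|,$$
and the last sum has bounded expectation. Averaging over $j$ completes the proof. ∎

## Appendix B. Proof of Lemma 5.3

For two probability laws with densities $p_0,p_1$, call $\int\sqrt{p_0p_1}$ their affinity. The following bound is of a standard type; compare Jacod and Shiryaev [14, Section V.4] and Le Cam [17].

**Lemma B.1.** *Let $\mu_0$ and $\mu_1$ be laws of a finite sequence, specified by conditional kernels. Let $1-\mathcal H_k$ be the affinity of the two kernels at step $k$, viewed as a function of the past. Then*
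$$\mathrm{TV}(\mu_0,\mu_1)\le4\Big(E_{\mu_0}\sum_k\mathcal H_k\Big)^{1/3}.$$

**Proof.** Fix $0<\lambda\le1$. Let $\widetilde\mu$ use the kernel of $\mu_1$ at step $k$ if $\mathcal H_1+\dots+\mathcal H_k\le\lambda$, and that of $\mu_0$ otherwise. Backward induction, using $(1-a)(1-b)\ge1-a-b$, shows that the affinity of $\mu_0$ and $\widetilde\mu$ is at least $1-\lambda$. Hence $\mathrm{TV}(\mu_0,\widetilde\mu)\le\sqrt{2\lambda}$.

The laws $\widetilde\mu$ and $\mu_1$ agree on $\{\sum\mathcal H_k\le\lambda\}$, so their distance is at most $\widetilde\mu(\sum\mathcal H_k>\lambda)$. Consequently,
$$\mathrm{TV}(\mu_0,\mu_1)\le\mu_0\Big(\sum\mathcal H_k>\lambda\Big)+2\sqrt{2\lambda}.$$
Apply Markov's inequality with $\lambda=(E_{\mu_0}\sum\mathcal H_k)^{2/3}$. The claim is trivial if this number is zero or exceeds one. ∎

**Proof of Lemma 5.3.** Let $\varphi$ be the centred tensor-product cubic B-spline (see Höllig [13]). It is non-negative, twice continuously differentiable and supported on $[-2,2]^d$. It satisfies
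$$\sum_{z\in\mathbf Z^d}\varphi(x-z)=1,\qquad\varphi(x/2)=\sum_{|k|_\infty\le2}\varpi_k\varphi(x-k),$$
where $\varpi_k\ge0$ and $\sum_{z'}\varpi_{z-2z'}=1$ for every $z$. Put $\varphi_{jz}(x)=\varphi(2^{-j}x-z)$, $N=\lceil\log_2n\rceil$ and $\epsilon=N^{-1/2}$.

*Step 1: the prior.* Let $\zeta_{jz}$ be i.i.d. with density $\cos^2(\pi x/2)$ on $[-1,1]$. Start from $f_{N+1}=0$ and write $\sigma_j=1-|\nabla f_j|^2$. For $j=N,\dots,-N$, define
$$f_j=f_{j+1}+\sum_z2^j\theta_{jz}\varphi_{jz},\qquad\theta_{jz}=\epsilon\,\sigma_{j+1}(2^jz)\,\zeta_{jz}.$$
Take $f=f_{-N}$. Let $C_0=2\sup_x\sum_z\{|\nabla\varphi(x-z)|+\|\nabla^2\varphi(x-z)\|\}$. We claim that, for large $n$ and at every point,
$$\sigma_j>0,\qquad\|\nabla^2f_j\|\le4C_0\epsilon2^{-j}\sigma_j.\tag{B.1}$$

Suppose that (B.1) holds at level $j+1$. Then $|\nabla\log\sigma_{j+1}|\le4C_0\epsilon2^{-j}$, so $\sigma_{j+1}(2^jz)\le2\sigma_{j+1}(x)$ on the support of $\varphi_{jz}$. The difference $k_j=f_j-f_{j+1}$ therefore satisfies
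$$|\nabla k_j|\le C_0\epsilon\sigma_{j+1},\qquad\|\nabla^2k_j\|\le C_0\epsilon2^{-j}\sigma_{j+1}.$$
We have $\sigma_j=\sigma_{j+1}(1-\vartheta_j)$, where
$$\vartheta_j=\frac{2\nabla f_{j+1}^\tau\nabla k_j+|\nabla k_j|^2}{\sigma_{j+1}},\qquad|\vartheta_j|\le3C_0\epsilon\le\frac14.$$
Thus $\sigma_j\ge3\sigma_{j+1}/4$ and $\|\nabla^2f_j\|\le3C_0\epsilon2^{-j}\sigma_{j+1}$. This proves (B.1) by induction. In particular, $f\in\mathrm{Lip}(1)$.

Given the coarser levels, $\nabla k_j$ has mean zero, so $\vartheta_j$ has conditional mean at most $C_0^2\epsilon^2$. Since $(1-\vartheta)^{-2}\le1+2\vartheta+C\vartheta^2$ for $|\vartheta|\le1/4$,
$$\sup_{j,x}E\sigma_j(x)^{-2}\le(1+C\epsilon^2)^{2N+1}\le C.\tag{B.2}$$

*Step 2: writing $\psi$ as a function of position.* We use an extension in the manner of Whitney [28]. Let $t_{jz}\le n$ be the first time that minimizes $|V_t-2^jz|_\infty$. Put $h_{N+1}=0$ and $h_j=\sum_z\psi_{t_{jz}}\varphi_{jz}$ for $|j|\le N$. The event
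$$\mathcal E=\{|V_t-V_s|_\infty>4\cdot2^{-N}\text{ for all }0\le s<t\le n\}$$
has probability $1-O(n^{1-d})$. On $\mathcal E$, $\varphi_{-N,z}(V_t)>0$ implies $t_{-N,z}=t$. Hence $h_{-N}(V_t)=\psi_t$ for all $t$.

The refinement equation gives $h_j-h_{j+1}=\sum_z2^j\eta_{jz}\varphi_{jz}$. Here $|\eta_{Nz}|\le\ell$ and, for $j<N$,
$$2^j\eta_{jz}=\sum_{z'}\varpi_{z-2z'}\big(\psi_{t_{jz}}-\psi_{t_{j+1,z'}}\big).$$
Put $\chi_{jz}=\nabla h_{j+1}(2^jz)$. Call $(j,z)$ *active* if $\min_t|V_t-2^jz|_\infty\le4\cdot2^j$. Let $\mathcal D_{jz}$ be the difference between the last and the first time $t\le n$ at which $|V_t-2^jz|_\infty\le12\cdot2^j$, or zero if there is no such time.

For $j<N$, only indices $z'$ with $|2^{j+1}z'-2^jz|_\infty\le4\cdot2^j$ enter $\eta_{jz}$ and $\chi_{jz}$. If $(j,z)$ is active, the corresponding points $V_{t_{j+1,z'}}$ lie within $12\cdot2^j$ of $2^jz$. Since $\sum_{z'}\nabla\varphi_{j+1,z'}=0$, it follows that
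$$|\eta_{jz}|+|\chi_{jz}|\le C\ell2^{-j}\mathcal D_{jz}.\tag{B.3}$$

*Step 3: the size of the coefficients.* Put $r=2^j$. We show that
$$E\sum_z\mathcal D_{jz}^2\le Cnr^2.\tag{B.4}$$
If $r\le1$, the left side is at most
$$C\sum_{s<t}(t-s)^2P(|V_t-V_s|_\infty\le24r)\le Cnr^d\sum_{k\ge1}k^{2-d/2},$$
and the series converges because $d\ge7$.

Let $r>1$. Cutting the walk into stretches of $r^2$ steps shows that the expected number of visited cubes $\{|x-rz|_\infty\le12r\}$ is at most $C(1+n/r^2)$. For a standard Brownian motion started at the centre of a ball of radius $R$, the last exit time from the ball is distributed as $R^2$ divided by a chi-squared variable with $d-2$ degrees of freedom (Getoor [10]). Its second moment is $CR^4<\infty$ when $d\ge7$. Embed the walk in such a motion and apply the strong Markov property at the walk's first visit to each cube. This gives
$$E\sum_z\mathcal D_{jz}^2\le C(1+n/r^2)\min(r^4,n^2)\le Cnr^2,$$
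which proves (B.4).

The same count shows that the expected number of active indices at level $N$ is bounded. By (B.3) and (B.4), there is a variable $\Xi$, depending only on $V$, such that
$$\sum_{(j,z)\text{ active}}(|\eta_{jz}|+|\chi_{jz}|)^2\le\ell^2\Xi,\qquad E\Xi\le Cn\log n.\tag{B.5}$$

*Step 4: comparison of the laws.* Fix $V$ in $\mathcal E$. Let $\mu_0$ and $\mu_1$ be the laws of the finitely many active coordinates of $\theta$ and $\theta+\eta$. The vectors $(f(V_t))$ and $(f(V_t)+\psi_t)$ are the same linear function of these two sets of coordinates. It suffices to bound $\mathrm{TV}(\mu_0,\mu_1)$.

Suppose that $(j,z)$ is active, $i>j$ and the support of $\varphi_{iz'}$ contains $2^jz$. Then $(i,z')$ is active, because $2\cdot2^i+4\cdot2^j\le4\cdot2^i$. Hence $\nabla f_{j+1}(2^jz)$ is a linear function of the coarser active coordinates. Call this function $a_{jz}$.

Under either law, the active coordinates at level $j$ are conditionally independent given the coarser ones. Each is a location–scale transform of $\zeta_{jz}$, with parameters
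$$\big(0,\ \epsilon(1-|a_{jz}|^2)\big)\ \text{ under }\mu_0,\qquad\big(\eta_{jz},\ \epsilon(1-|a_{jz}-\chi_{jz}|^2)\big)\ \text{ under }\mu_1.$$
On the $\mu_1$-null set where the second scale is not positive, define that coordinate's kernel arbitrarily. One minus the affinity of the two conditional laws is at most
$$C\,\frac{(|\eta_{jz}|+|\chi_{jz}|)^2}{\epsilon^2(1-|a_{jz}|^2)^2}.$$
This is trivial if the ratio exceeds $1/36$. Otherwise the scales differ by at most $3|\chi_{jz}|$, which is at most half of the first scale. The bound then follows because the square root of the density of $\zeta_{jz}$ is Lipschitz on $\mathbf R$ and compactly supported.

Affinities multiply over independent coordinates. Treating each level as one step, (B.2) and (B.5) give
$$E_{\mu_0}\sum_k\mathcal H_k\le CN\ell^2\Xi.$$
Lemma B.1 now proves the claim, with $\Theta_n=C\Xi/(n\log n)$ on $\mathcal E$ and $\Theta_n=\infty$ elsewhere. ∎

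## References

[1] Breitung, J. (2001). Rank tests for nonlinear cointegration. *J. Bus. Econom. Statist.* **19** 331–340.

[2] Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbf R^n$. *Math. Res. Lett.* **8** 233–248.

[3] Chen, J., Gao, J. and Li, D. (2012). Estimation in semi-parametric regression with non-stationary regressors. *Bernoulli* **18** 678–702.

[4] Choi, I. and Saikkonen, P. (2010). Tests for nonlinear cointegration. *Econometric Theory* **26** 682–709.

[5] Dorronsoro, J.R. (1985). A characterization of potential spaces. *Proc. Amer. Math. Soc.* **95** 21–31.

[6] Duffy, J.A. and Jiao, X. (2026). Inference on common trends in a cointegrated nonlinear SVAR. arXiv:2507.22869.

[7] Einmahl, U. (1989). Extensions of results of Komlós, Major, and Tusnády to the multivariate case. *J. Multivariate Anal.* **28** 20–68.

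[8] Elliott, G., Rothenberg, T.J. and Stock, J.H. (1996). Efficient tests for an autoregressive unit root. *Econometrica* **64** 813–836.

[9] Engle, R.F. and Granger, C.W.J. (1987). Co-integration and error correction: Representation, estimation, and testing. *Econometrica* **55** 251–276.

[10] Getoor, R.K. (1979). The Brownian escape process. *Ann. Probab.* **7** 864–867.

[11] Granger, C.W.J. and Hallman, J. (1991). Long memory series with attractors. *Oxford Bull. Econom. Statist.* **53** 11–26.

[12] Hanck, C. and Massing, T. (2021). Testing for nonlinear cointegration under heteroskedasticity. arXiv:2102.08809.

[13] Höllig, K. (2003). *Finite Element Methods with B-Splines*. Philadelphia: SIAM.

[14] Jacod, J. and Shiryaev, A.N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Berlin: Springer.

[15] Karlsen, H.A., Myklebust, T. and Tjøstheim, D. (2007). Nonparametric estimation in a nonlinear cointegration type model. *Ann. Statist.* **35** 252–299.

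[16] Kuelbs, J. and Philipp, W. (1980). Almost sure invariance principles for partial sums of mixing $B$-valued random variables. *Ann. Probab.* **8** 1003–1036.

[17] Le Cam, L. (1986). *Asymptotic Methods in Statistical Decision Theory*. New York: Springer.

[18] Mykland, P.A. and Zhang, L. (2009). Inference for continuous semimartingales observed at high frequency. *Econometrica* **77** 1403–1445.

[19] Pesavento, E. (2004). Analytical evaluation of the power of tests for the absence of cointegration. *J. Econometrics* **122** 349–384.

[20] Phillips, P.C.B. (2009). Local limit theory and spurious nonparametric regression. *Econometric Theory* **25** 1466–1497.

[21] Phillips, P.C.B. and Ouliaris, S. (1990). Asymptotic properties of residual based tests for cointegration. *Econometrica* **58** 165–193.

[22] Phillips, P.C.B. and Solo, V. (1992). Asymptotics for linear processes. *Ann. Statist.* **20** 971–1001.

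[23] Robinson, P.M. (1988). Root-$N$-consistent semiparametric regression. *Econometrica* **56** 931–954.

[24] Tjøstheim, D. (2020). Some notes on nonlinear cointegration: A partial review with some novel perspectives. *Econometric Rev.* **39** 655–673.

[25] Wagner, M. and Hong, S.H. (2016). Cointegrating polynomial regressions: Fully modified OLS estimation and inference. *Econometric Theory* **32** 1289–1315.

[26] Wang, Q. and Phillips, P.C.B. (2009). Structural nonparametric cointegrating regression. *Econometrica* **77** 1901–1948.

[27] Wang, Q. and Phillips, P.C.B. (2012). A specification test for nonlinear nonstationary models. *Ann. Statist.* **40** 727–758.

[28] Whitney, H. (1934). Analytic extensions of differentiable functions defined in closed sets. *Trans. Amer. Math. Soc.* **36** 63–89.
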